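\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Three tets per handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\proofstart}{\noindent{\bf Proof.\ }}
\newcommand{\note}{\noindent{\bf Note.\ }}
\newcommand{\proofend}{\hfill$\square$\medskip}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\del}{\partial}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\iv}[1]{\|#1\|_{\ZZ}}
\newcommand{\stv}[1]{\|#1\|_{\ZZ}^{\infty}}
\newcommand{\bt}{b_1^{(2)}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a closed oriented 3-manifold with infinite fundamental group.
We show that the stable integral simplicial volume of $M$ equals
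its simplicial volume plus three times its first $L^2$-Betti number.
This answers a question of Fauser, L\"oh, Moraschini, and Quintanilha,
who asked whether the formula holds with one in place of three.
It follows that the two volumes agree only when $M$ is aspherical,
$S^1\times S^2$, or $\RP^3\cs\RP^3$.
The main step is to show that $r$ summands $S^1\times S^2$ force an integral
fundamental cycle to have $3r-2$ tetrahedra beyond those
needed for the simplicial volume.
For this we adapt the projections that Doyle, Ellison, and Wang
use to split taut fillings.
\end{abstract}

\section{Overview}

Let $M$ be a $d$-manifold.
(Throughout, manifolds are closed, connected, and oriented, and $d\geq 3$.)
A \emph{fundamental cycle} is a singular $d$-cycle representing $[M]$.
The \emph{simplicial volume} $\sv{M}$ is the infimum of the
$L_1$-norms of real fundamental cycles.
The \emph{integral simplicial volume} $\iv{M}$ is the least
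$L_1$-norm of an integral one.
The \emph{stable integral simplicial volume} is
\[
\stv{M}=\inf_{N\to M}\frac{\iv{N}}{\deg(N\to M)},
\]
where $N$ runs over the finite connected covers of $M$.

We always have $\sv{M}\leq\stv{M}$.
Fauser, L\"oh, Moraschini, and Quintanilha \cite{flmq}
proved that equality holds for aspherical 3-manifolds.
They also showed that it can fail for connected sums,
because the first $L^2$-Betti number $\bt(M)$ is another lower bound for $\stv{M}$.
They asked whether this number accounts exactly for the gap:
is $\stv{M}-\sv{M}=\bt(M)$ for every 3-manifold with infinite fundamental group?

The answer is no. We will show (Theorem \ref{stable}) that for all such manifolds
\[
\stv{M}=\sv{M}+3\,\bt(M).
\]
For example, the gap is $3$ for any connected sum of two aspherical 3-manifolds,
and it is $3/2$ for $\RP^3\cs\RP^3\cs\RP^3$.
Corollary \ref{approx} lists the 3-manifolds that have no gap.

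Call a 3-simplex a \emph{tet}, and a summand $S^1\times S^2$ a \emph{handle}.
A deep cover of $M$ of degree $D$ has about $D\,\bt(M)$ handles,
so the formula says that a handle costs three tets.
Theorem \ref{lower} gives the lower bound: a manifold with $r$ handles has
\[
\iv{M}\geq\sv{M}+3r-2.
\]
Theorem \ref{upper} gives a triangulation of the sum of $r$ handles
with $3r$ tets.

The lower bound grows out of the proof by Doyle, Ellison, and Wang \cite{dew}
that taut fillings split under almost disjoint union.
They project a chain onto each summand,
collapsing everything else to a chosen vertex,
and no simplex survives both projections.
A hybrid simplex, one that straddles the summands,
can be killed on both sides by a good choice of those vertices,
so a taut filling has no hybrids.
We use one such projection for each node of a tree.
In our setting hybrids are unavoidable, since a fundamental cycle
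has to run through the handles.
So we count them, and then choose the collapsing points to kill still more tets.

Part of the argument works in any dimension.
It shows that there is a gap whenever $\pi_1(M)$ is a residually finite
non-trivial free product other than $\ZZ/2*\ZZ/2$ (Corollary \ref{alld}).
We have not determined the size of the gap when $d\geq4$.

\section{Background}

Stable integral simplicial volume was introduced by
Francaviglia, Frigerio, and Martelli \cite{ffm}.
One reason to study it is that it bounds the $L^2$-Betti numbers
and the Euler characteristic,
which Gromov asked about for the simplicial volume of aspherical manifolds.
They showed that $\sv{M}<\stv{M}$ for hyperbolic manifolds of dimension at least 4.
In dimension 3, equality was proved for hyperbolic manifolds by
Frigerio, L\"oh, Pagliantini, and Sauer \cite{flps},
for aspherical graph manifolds by Fauser, Friedl, and L\"oh \cite{ffl},
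and for all aspherical manifolds in \cite{flmq}.

For connected sums, the best lower bound that we know of in the literature is
$\max(\sv{M},\bt(M))$; see Schmidt \cite{schmidt} and \cite{flmq}.
It gives no gap when $\sv{M}\geq\bt(M)$,
as happens for a sum of two hyperbolic 3-manifolds.

The constant 3 has turned up nearby.
Bucher, Frigerio, and Pagliantini \cite{bfp} showed that a handlebody
of genus $g\geq2$ has simplicial volume $3(g-1)$.
Their lower bound comes from the boundary surface.
A sum of handles has no boundary, and its simplicial volume is $0$.

We will quote four facts.
\begin{enumerate}
\item[(F1)]
(Gromov \cite{gromov}; see also \cite{frigerio}.)
If $G=\pi_1(M)$, then $\sv{M}$ is the $L_1$-seminorm of the image of $[M]$
in $H_d(G,\RR)$.
Simplicial volume is multiplied by the degree under finite covers,
and it adds under connected sum.

\item[(F2)]
(Consequences of geometrization; see \cite{afw}.)
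A 3-manifold is a connected sum $M_1\cs\cdots\cs M_k$
in which each $M_i$ is aspherical, or $S^1\times S^2$, or finitely covered by $S^3$.
Its fundamental group is residually finite.
If this group is the free group $F_r$ with $r\geq1$, the manifold is
$W_r$, the connected sum of $r$ copies of $S^1\times S^2$.

\item[(F3)]
(Lott and L\"uck \cite{ll}.)
If $M=M_1\cs\cdots\cs M_k$ is as in (F2) and $\pi_1(M)$ is infinite, then
\[
\bt(M)=k-1-\sum_{i=1}^k\frac{1}{|\pi_1(M_i)|},
\]
where $1/\infty=0$.

\item[(F4)]
(\cite[Theorem 1]{flmq}.)
If $M$ is an aspherical 3-manifold then $\stv{M}=\sv{M}$.
\end{enumerate}
The equality in (F4) also holds for $S^1\times S^2$,
which covers itself with every degree.

\section{Cycles and complexes}

A \emph{$d$-complex} $X$ is made from finitely many oriented $d$-simplices
by gluing their $(d-1)$-faces in pairs,
using orientation-reversing affine maps.
We make no further identifications,
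and we require that no face of any dimension gets identified with itself
by a non-trivial permutation.
So $X$ is a cell complex with a fundamental class $[X]$.
Several \emph{corners} of one simplex may become the same \emph{vertex} of $X$.
A \emph{triangulation} of a manifold is a complex homeomorphic to it.

Call $X$ \emph{ordered} if the corners of each simplex are ordered
and the gluings respect the orders.
(The order of a simplex need not agree with its orientation.)
Given an integral cycle in $M$ of norm $n$, pair off the faces that cancel.
The result is an ordered complex with $n$ simplices and a map to $M$.
Conversely, a map from an ordered complex with $n$ simplices gives a cycle
of norm at most $n$.
Thus $\iv{M}$ is the least number of $d$-simplices in an ordered complex,
not necessarily connected, that maps to $M$ with degree $1$.

The \emph{dual graph} of $X$ has a node for each $d$-simplex
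and an edge for each glued pair of faces.
It is connected just when $X$ is.
The same holds for covers of $X$.
So when $X$ is connected, the fundamental group of the dual graph
maps onto $\pi_1(X)$.

When $d=3$, the link of each vertex is a connected orientable surface,
and $X$ is a manifold away from its vertices.
The Euler characteristic $\chi(X)$ is the sum of the genera of the links.

\begin{prop}\label{degree}
Let a connected complex $X$ map to $M$ with degree $\delta\neq0$,
inducing $\phi:\pi_1(X)\to G=\pi_1(M)$.
Then the image of $\phi$ has finite index dividing $\delta$,
and the class $\phi_*[X]\in H_d(G,\RR)$ has seminorm $|\delta|\,\sv{M}$.
\end{prop}

\proofstart
The map lifts to the cover of $M$ determined by the image of $\phi$.
An infinite cover has no $d$-dimensional homology, so this cover is finite,
and its degree divides $\delta$.
The last claim follows from (F1).
\proofend

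\section{Projections}

For a group $G$, let $C_j(G)$ be the real vector space with basis $G^{j+1}$,
with the usual boundary map, $L_1$-norm, and diagonal action of $G$.
The augmented complex is acyclic,
and the coinvariants of $C_*(G)$ compute $H_*(G,\RR)$ with its seminorm.
Put
\[
[g_0,\ldots,g_j]=\frac{1}{(j+1)!}\sum_{\sigma}
\mathrm{sign}(\sigma)\,(g_{\sigma(0)},\ldots,g_{\sigma(j)}),
\]
summing over all permutations.
This chain has norm at most $1$, obeys the usual boundary formula,
and vanishes if two of its entries agree.

Let $X$ be a connected $d$-complex with universal cover $\wt X$,
let $\pi=\pi_1(X)$, and let $\phi:\pi\to G$ be a homomorphism.
Suppose that $\pi$ acts on a tree $\tree$,
and that the vertices of $\wt X$ are sent equivariantly to leaves of $\tree$.
A \emph{labeling} gives each edge $e$ of $\tree$ a label $\lambda(e)\in G$, with
\[
\lambda(\gamma e)=\phi(\gamma)\lambda(e)\qquad(\gamma\in\pi).
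\]
If the edge stabilizers lie in $\ker\phi$,
we can prescribe the label of one edge in each orbit however we like.

Let $u$ be a node of $\tree$ that is not a leaf.
The \emph{direction} $e_u(v)$ of a vertex $v$ at $u$
is the first edge on the path from $u$ to the leaf of $v$.
For a simplex $t$ of $\wt X$ with corners $v_0,\ldots,v_j$, put
\[
K_u(t)=[\lambda(e_u(v_0)),\ldots,\lambda(e_u(v_j))].
\]
The projection $K_u$ is a chain map.
It collapses each branch at $u$ to a single point of $G$.

Say that $t$ is \emph{centered at $u$} if its corners all have
different directions at $u$.
Three leaves have different directions at no more than one node,
so a simplex of dimension at least $2$ is centered at no more than one node.
Say that $t$ \emph{survives} if $K_u(t)\neq0$ for some $u$,
and otherwise that it \emph{dies}.
A simplex can survive only at a node where it is centered.
These notions are $\pi$-invariant, so they apply to the simplices of $X$.

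\begin{prop}\label{project}
If, for some labeling, at most $m$ of the $d$-simplices of $X$ survive,
then $\phi_*[X]$ has seminorm at most $m$.
\end{prop}

\note
Adding up projections over a tree is also the way to prove that
simplicial volume is additive; see \cite{bbfipp}.
What we take from \cite{dew} is the use of the free choice of collapsing points,
here the labels, to make extra simplices die.
\medskip

\proofstart
For a simplex $t$ of positive dimension put $\Phi(t)=\sum_uK_u(t)$.
The sum is finite, since even a 1-simplex is centered only at nodes on the path
between its two leaves.
For a vertex $v$ put $\Phi(v)=[\lambda(e)]$,
where $e$ is the edge at the leaf of $v$.

On simplices of dimension at least $2$ we have $\del\Phi=\Phi\del$,
because each $K_u$ is a chain map.
Now let $t$ be a 1-simplex from $v$ to $w$.
If $v$ and $w$ have the same leaf, both sides vanish.
Otherwise let $e_1,\ldots,e_\ell$ be the path between their leaves. Then
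\[
\del\Phi(t)=\del\sum_{i=1}^{\ell-1}[\lambda(e_i),\lambda(e_{i+1})]
=[\lambda(e_\ell)]-[\lambda(e_1)]=\Phi(w)-\Phi(v).
\]

So $\Phi$ is a $\phi$-equivariant chain map that preserves augmentation.
It goes from the cellular chains of $\wt X$, which are free over $\RR\pi$,
to an acyclic complex.
Any two such maps are equivariantly chain homotopic,
so $\Phi$ induces $\phi_*$.
It takes the fundamental cycle of $X$ to a sum of at most $m$ terms,
each of norm at most $1$.
\proofend

\section{Hybrids}\label{hybrids}

In this section and the next, suppose that
\[
G=\pi_1(M)=G_0*F_r,\qquad r\geq1.
\]
Let $T$ be the Bass--Serre tree that has one orbit of nodes,
with $G_0$ as a stabilizer,
and one orbit of edges for each generator of $F_r$.
Edge stabilizers are trivial.
The quotient $T/G$ is a rose with $r$ petals,
and the map $G\to\pi_1(T/G)=F_r$ is the one that kills $G_0$.

Let $X$ be a connected complex that maps to $M$ with non-zero degree,
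with $\pi$ and $\phi$ as above.
Then $\pi$ acts on $T$ through $\phi$.
It acts freely on the vertices of $\wt X$,
so we can place these vertices equivariantly at nodes of $T$.
By Proposition \ref{degree}, the image of $\pi$ in $F_r$ has finite index.
Hence:
\begin{quote}
$(*)$\quad A subgroup of $F_r$ that contains the image of $\pi$
needs at least $r$ generators.
\end{quote}

\begin{prop}\label{anyd}
In any dimension $d\geq3$,
\[
\iv{M}\geq\sv{M}+\frac{r}{d+1}.
\]
\end{prop}

\proofstart
Take the complex of a smallest integral fundamental cycle,
and let $X$ be a component of non-zero degree, with $n$ simplices.
Make $\tree$ from $T$ by attaching a new leaf for each vertex of $\wt X$,
at the node where that vertex was placed.
All edge stabilizers lie in $\ker\phi$, so there is a labeling.

Call a $d$-simplex a \emph{hybrid} if it is not centered at any node.
Let $X$ have $h$ hybrids.
They all die, so Propositions \ref{degree} and \ref{project} give
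$n-h\geq\sv{M}$.

Map the dual graph of $\wt X$ equivariantly to $T$.
Send each centered simplex to its center and each hybrid to some node,
and send edges to paths.
Two centered simplices that share a face have the same center,
because the face has at least three corners.
So in the quotient map from the dual graph of $X$ to the rose,
each edge goes to a loop, and this loop is constant unless the edge touches a hybrid.
There are thus at most $(d+1)h$ non-constant loops,
and the subgroup they generate contains the image of $\pi$.
By $(*)$, $(d+1)h\geq r$.
\proofend

\section{The lower bound in dimension 3}

\begin{theorem}\label{lower}
Let $M$ be a 3-manifold with $\pi_1(M)=G_0*F_r$, where $r\geq1$.
A 3-complex that maps to $M$ with non-zero degree has at least
$\sv{M}+3r-2$ tets. In particular,
\[
\iv{M}\geq\sv{M}+3r-2.
\]
\end{theorem}

\note
We pull a surface back from a tree as Dunwoody \cite{dunwoody} does.
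The pieces into which it cuts the tets are familiar from
Kneser's finiteness argument and from the crushing of
Jaco and Rubinstein \cite{jr},
which Barchechat \cite{barchechat} applied to reducible manifolds.
Our count of branching resembles the index count of
Gaboriau and Levitt \cite{gl}.
\medskip

\proofstart
Pass to a component $X$ of non-zero degree, with $n$ tets,
and keep the set-up of Section \ref{hybrids}.
We will find a tree and a labeling for which at least $3r-2$ tets die.

\paragraph{The surface.}
An edge $\epsilon$ of $T$ splits the vertices of $\wt X$ into two classes.
In each tet that has corners in both classes,
put one normal disk separating them.
It is a triangle if the corners split $1+3$, and a quad if they split $2+2$.
The splits coming from different edges of a tree are nested.
So these disks can be chosen disjoint, equivariant, and matching along faces,
and they are the preimages of the edge midpoints under an equivariant map
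$\wt X\to T$.
Add a small linking surface around each vertex of $\wt X$.
Call the whole surface $\wt S$, and call its image $S\subset X$.

The surface $S$ is two-sided, and we have arranged three things.
\begin{enumerate}
\item[(a)] Every tet has at least one triangle at each corner.
\item[(b)] A component of $\wt S$ that is not a vertex link
meets each tet in at most one disk.
\item[(c)] The stabilizer of each component of $\wt S$ lies in $\ker\phi$.
\end{enumerate}
For (c), note that such a stabilizer fixes either an edge of $T$
or a vertex of $\wt X$.

Call the components of $X\setminus S$ \emph{regions}.
Let $\Gamma$ be the graph with a node for each region
and an edge for each component of $S$.
A \emph{side} is one of the two sides of a component of $S$,
that is, a half-edge of $\Gamma$.
The degree of a region is the number of sides that face it.
The region inside a vertex link is a \emph{cone}, and has degree $1$.

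Let $b$ be the rank of $\pi_1(\Gamma)$.
The collapsing map $X\to\Gamma$ is onto on fundamental groups,
and the map $X\to T/G$ factors through it up to homotopy.
So $(*)$ gives
\begin{equation}\label{rank}
b\geq r.
\end{equation}

\paragraph{The pieces.}
By (a), $S$ cuts each face of $X$ into three tips, some rectangles,
and one hexagon.
It cuts each tet into four tips, which belong to cones,
and pieces of the following three kinds.
\begin{itemize}
\item
A \emph{slab} lies between two parallel disks.
It meets the faces of the tet in rectangles,
each of which touches both disks.
\item
A tet with quads has two \emph{prisms}, one on either side of its quads.
A prism is bounded by two triangles and a quad.
It meets the faces of the tet in two hexagons, each touching all three disks,
and two rectangles, each touching two of them.
\item
A tet without quads has one \emph{core}, bounded by four triangles.
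It meets the faces of the tet in four hexagons,
each touching three of the triangles.
\end{itemize}
Every region that is not a cone consists of slabs, prisms, and cores,
glued along rectangles and hexagons.
Using only the gluings along hexagons,
the prisms and cores fall into connected \emph{clusters}.
Let $s$ be the number of clusters,
and let $h$ be the number of tets with quads.

\paragraph{The first count.}
Draw the dual graph of $X$ through the hexagons.
In a tet without quads, put its node in the core.
In a tet with quads, stretch its node into an edge
that runs from one prism to the other.
The resulting connected graph still maps onto $\pi_1(X)$ on fundamental groups,
and hence onto $\pi_1(\Gamma)$.
Without its $h$ stretched edges it has $s$ components, one in each cluster,
and the map to $\Gamma$ collapses each of these to a node.
Thus $\pi_1(\Gamma)$ is a quotient of the fundamental group of a connected graph
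with $s$ nodes and $h$ edges, so
\begin{equation}\label{first}
b\leq h-s+1.
\end{equation}

Since $b\geq1$ and $s\geq1$, some tet has quads.
It follows that no region consists of cores alone.
For the tets of such a region would be closed under adjacency across faces,
and so would make up all of $X$.

\paragraph{The second count.}
Fix a region $R$ that is not a cone.
List its pieces, starting with a slab or a prism,
so that each later piece is glued to an earlier one.
Whenever we reach a new cluster, we list all of it before going on,
gluing each further piece to an earlier one along a hexagon.
Then the slabs, and the first pieces of the clusters,
are glued on along rectangles (unless they open the list).
In particular, the first piece of each cluster is a prism.

Each disk bounding a piece shows it one side of $S$.
Let us see when a side can appear for the first time.
If a piece is glued on along a rectangle or hexagon,
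then the disks touching that rectangle or hexagon show sides
that have already appeared. So:
\begin{itemize}
\item
The opening piece brings at most two sides if it is a slab,
and at most three if it is a prism.
\item
A later slab brings no new side.
\item
A later prism brings at most one new side if it is the first piece of its cluster,
and none otherwise.
\item
A core brings at most one new side,
and the sides shown by its other three triangles have appeared before it.
\end{itemize}
Call a core \emph{marked} if it does bring a new side.
If $R$ contains $s_R$ clusters and $k_R$ marked cores, we have shown that
\[
\deg R\leq 2+s_R+k_R.
\]

Let $k$ be the total number of marked cores.
In any finite connected graph of rank $b$,
the numbers $\deg-2$ add up to $2b-2$.
There is at least one cone, and each cone contributes $-1$. Hence
\begin{equation}\label{second}
2b-2\leq s+k-1.
\end{equation}
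When we add (\ref{first}) and (\ref{second}), the number of clusters cancels.
With (\ref{rank}) we get
\begin{equation}\label{total}
h+k\geq3b-2\geq3r-2.
\end{equation}

\paragraph{The labeling.}
It remains to kill these $h+k$ tets.
Let $\wt\Gamma$ be the graph dual to $\wt S$ in $\wt X$.
It is a tree, because $\wt X$ is simply connected.
Let $\tree$ be $\wt\Gamma$ with every edge subdivided in two,
so that the edges of $\tree$ are the sides of the components of $\wt S$.
Send each vertex of $\wt X$ to its cone, which is a leaf.
By (c), for each side of $S$ we are free to choose the label of one lift.

A tet of $\wt X$ with a quad dies, whatever the labels are.
By (b), the component of $\wt S$ that contains the quad
separates two of the corners from the other two.
At any node of $\tree$, the two corners on the far side of that component
have the same direction.

Next let $t$ be a tet of $\wt X$ with a core, lying in the region $\wt R$.
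The triangles between the core and a given corner
belong to different components of $\wt S$, by (b).
So they trace out the path in $\wt\Gamma$ from $\wt R$ to that corner's leaf.
Thus the directions of the corners at $\wt R$ are the four sides shown to the core.
If two of these coincide, then by (b) they belong to a vertex link.
In that case two corners of $t$ are the same vertex, and $t$ dies.
Otherwise $t$ is centered at $\wt R$, and nowhere else.
In either case, $t$ dies if two of the four sides have the same label.

Now label the sides of $S$ region by region, in order of first appearance.
When a side is brought by a marked core, lift that core to $\wt X$.
One of its four triangles shows a lift of the new side,
and the other three show sides that already have labels.
Give the lift of the new side one of those three labels, and extend equivariantly.
This kills the tet of the marked core.
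Label the remaining sides in any equivariant way.

At least $h+k$ tets now die.
By Propositions \ref{degree} and \ref{project},
\[
n-h-k\geq\sv{M},
\]
and the theorem follows from (\ref{total}).
\proofend

\section{Building handles}

\begin{theorem}\label{upper}
For $r\geq1$, the manifold $W_r$ has an ordered triangulation with $3r$ tets.
Both $\iv{W_r}$ and the least number of tets in a triangulation of $W_r$
lie between $3r-2$ and $3r$.
\end{theorem}

\proofstart
The lower bounds come from Theorem \ref{lower},
so we only need to build the triangulation.

Let $x_1,\ldots,x_r$ be free generators of $F_r$, with indices taken mod $r$.
Write $\langle a|b|c\rangle$ for a tet with ordered corners $0,1,2,3$
whose edges $01,12,23$ carry the elements $a,b,c$,
and whose edges $02,13,03$ carry the products $ab,bc,abc$.
Its faces $123,023,013,012$ are
\[
\langle b|c\rangle,\quad \langle ab|c\rangle,\quad
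\langle a|bc\rangle,\quad \langle a|b\rangle,
\]
and they occur in its boundary with signs $+,-,+,-$.
For each $j$ take three tets
\[
A_j=\langle 1|x_j|x_j\rangle,\qquad
B_j=\langle x_j|1|x_j\rangle,\qquad
C_j=\langle x_j|1|x_{j+1}^2\rangle.
\]
Orient $A_j$ and $B_j$ according to their orders, and $C_j$ against its order.
Glue faces as follows, preserving the order of the corners.
\[
\begin{array}{lll}
A_j(123)\leftrightarrow B_j(023)&\quad&\langle x_j|x_j\rangle\\
A_j(023)\leftrightarrow B_j(013)&&\langle x_j|x_j\rangle\\
A_j(012)\leftrightarrow B_j(123)&&\langle 1|x_j\rangle\\
B_j(012)\leftrightarrow C_j(012)&&\langle x_j|1\rangle\\
C_j(023)\leftrightarrow C_j(013)&&\langle x_j|x_{j+1}^2\rangle\\
C_j(123)\leftrightarrow A_{j+1}(013)&&\langle 1|x_{j+1}^2\rangle
\end{array}
\]
Every face is used once.
In each row the two faces have opposite signs,
and both carry the elements shown on the right.
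So we get an ordered 3-complex $X$,
each of whose edges carries a well-defined element of $F_r$.

The first three rows identify all eight corners of $A_j$ and $B_j$.
The fourth and sixth rows then show that $X$ has a single vertex.
The edges carry the $3r+1$ different elements
\[
1,\qquad x_j,\qquad x_j^2,\qquad x_jx_{j+1}^2.
\]
So if $X$ has $E$ edges, then $E\geq3r+1$, and
\[
\chi(X)=1-E+6r-3r\leq0.
\]
But $\chi(X)$ is the genus of the vertex link.
Hence the link is a sphere, $X$ is a manifold,
and each of the $3r+1$ elements is carried by exactly one edge.

The edges generate $\pi_1(X)$.
The face $\langle1|x_j\rangle$ makes the edge carrying $1$ trivial.
The faces $\langle x_j|x_j\rangle$ and $\langle x_j|x_{j+1}^2\rangle$
express the other edges in terms of those carrying $x_1,\ldots,x_r$.
So these $r$ edges generate $\pi_1(X)$.
They generate it freely, since the carried elements define a homomorphism
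to $F_r$ that takes them to a basis.
By (F2), $X$ is $W_r$.
\proofend

\section{Connected sums}

To combine the handles with other summands we need connected complexes.
For a 3-manifold $M$, let $\nu(M)$ be the least number of tets in a
\emph{connected} ordered complex that maps to $M$ with degree $1$.
Thus $\iv{M}\leq\nu(M)$, and $\nu(W_r)\leq3r$.

Let $X$ be a connected ordered 3-complex.
Subdivide one of its tets from a new interior vertex.
Do this three more times,
each time in a tet that contains all the new vertices so far.
We have added $12$ tets,
and the four new vertices span a tet $t$ in the interior of the original one.
Order the new vertices after the old corners.
We may order them among themselves as we please,
so we can make the order of $t$ agree or disagree with its orientation.

Given a second such complex $X'$, prepare a tet $t'$ in the same way,
with the opposite sign.
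Remove the interiors of $t$ and $t'$, and glue the boundaries, preserving order.
This gives a connected ordered complex $X\cs X'$,
with $22$ more tets than $X$ and $X'$ had together.

\begin{prop}\label{sum}
For 3-manifolds $M$ and $M'$,
\[
\nu(M\cs M')\leq\nu(M)+\nu(M')+22.
\]
\end{prop}

\proofstart
Let $f:X\to M$ have degree $1$, with $X$ connected.
Homotope $f$ to be constant near each vertex,
and transverse to a point $p$ that is not the image of a vertex.
Let $X^\circ$ be the complement of the vertices, a connected open 3-manifold.
It contains the dual graph,
so $\pi_1(X^\circ)$ maps onto $\pi_1(M)$ by Proposition \ref{degree}.

Suppose that two preimages of $p$ have opposite signs.
Join them by an arc in $X^\circ$ that avoids the other preimages.
By surjectivity on fundamental groups,
we can choose the arc so that its image is a null-homotopic loop.
Then Hopf's cancellation procedure removes the two preimages
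by a homotopy supported near the arc (see Epstein \cite{epstein}).
Repeat this until only one preimage is left.

After an isotopy of $X^\circ$, we may assume that $f$ takes the tet $t$
homeomorphically to a ball around $p$,
and takes the rest of $X$ outside this ball.
Treat a degree $1$ map $X'\to M'$ in the same way.
The two maps then fit together to give a map $X\cs X'\to M\cs M'$ of degree $1$.
\proofend

\begin{prop}\label{connect}
For a 3-manifold $M$,
\[
\nu(M)\leq\iv{M}\left(1+\frac{22}{\max(1,\sv{M})}\right).
\]
\end{prop}

\proofstart
Take the complex of a smallest integral fundamental cycle.
None of its components has degree $0$, or we could discard it.
So each component has at least $\max(1,\sv{M})$ tets,
and there are at most $\iv{M}/\max(1,\sv{M})$ components.
Form their connected sum, at a cost of at most $22$ tets per component.
It maps to the wedge of the components, and from there to $M$.
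The degrees add up to $1$.
\proofend

\section{Passing to covers}

If $N'\to N$ is a cover of degree $D$,
lifting a cycle shows that $\iv{N'}\leq D\iv{N}$.
So $\stv{M}$ can be computed as a limit along any \emph{cofinal} sequence
of finite covers, meaning one whose members eventually cover
any given finite cover of $M$.

\begin{theorem}\label{stable}
If $M$ is a 3-manifold with infinite fundamental group, then
\[
\stv{M}=\sv{M}+3\,\bt(M).
\]
\end{theorem}

\proofstart
Write $M=M_1\cs\cdots\cs M_k$ as in (F2),
so that $G=\pi_1(M)$ is the free product of the groups $G_i=\pi_1(M_i)$.
Let $H$ be the intersection of all subgroups of $G$ of index at most $j$.
This is a normal subgroup of finite index $D$.
Let $N\to M$ be the corresponding cover.
Let $N_i\to M_i$ be the cover corresponding to $H\cap G_i$,
and let $D_i$ be its degree.
All of these depend on $j$, and we let $j\to\infty$.

The covers $N$ are cofinal for $M$.
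Since $G_i$ is a retract of $G$, the covers $N_i$ are cofinal for $M_i$.
By residual finiteness, $D\to\infty$ and $D_i\to|G_i|$.

The $k-1$ spheres that split $M$ into summands lift to $(k-1)D$ spheres in $N$.
These cut $N$ into punctured copies of the $N_i$, with $D/D_i$ copies for each $i$.
So $N$ is the connected sum of these copies and $r$ handles, where
\[
r=(k-1)D-\sum_{i=1}^k\frac{D}{D_i}+1.
\]
By (F3),
\[
r/D\to\bt(M).
\]

Theorem \ref{lower} gives $\iv{N}\geq\sv{N}+3r-2$,
an inequality that holds trivially if $r=0$.
Since $\sv{N}=D\sv{M}$, we get
\[
\stv{M}=\lim\frac{\iv{N}}{D}\geq\sv{M}+3\,\bt(M).
\]

For the reverse inequality, let $I$ be the set of $i$ with $G_i$ infinite.
If $i\notin I$, then $\sv{M_i}=0$, and $N_i=S^3$ for large $j$.
So for large $j$, Theorem \ref{upper} and Proposition \ref{sum} give
\begin{equation}\label{up}
\frac{\iv{N}}{D}\leq\frac{\nu(N)}{D}
\leq\sum_{i\in I}\frac{\nu(N_i)+22}{D_i}+\frac{3r}{D}.
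\end{equation}
For $i\in I$ we have $D_i\to\infty$,
and $\iv{N_i}/D_i\to\sv{M_i}$ by (F4) and the remark after it.
We claim that $\nu(N_i)/D_i$ has the same limit.
If $\sv{M_i}>0$, then $\sv{N_i}\to\infty$,
so the factor in parentheses in Proposition \ref{connect} tends to $1$.
If $\sv{M_i}=0$, it is enough that this factor is at most $23$.

Hence the right side of (\ref{up}) tends to
\[
\sum_{i\in I}\sv{M_i}+3\,\bt(M),
\]
which is $\sv{M}+3\,\bt(M)$ by (F1).
\proofend

\begin{corollary}\label{approx}
A 3-manifold $M$ has $\stv{M}=\sv{M}$ if and only if
it is aspherical, $S^1\times S^2$, or $\RP^3\cs\RP^3$.
\end{corollary}

\proofstart
If $\pi_1(M)$ is finite, then $\sv{M}=0$ while $\stv{M}\geq1/|\pi_1(M)|$.
Otherwise, by Theorem \ref{stable}, equality holds just when $\bt(M)=0$.
Discard any $S^3$ summands, so that each $|\pi_1(M_i)|\geq2$.
The expression in (F3) then vanishes just when $k=1$,
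or when $k=2$ and both groups have order $2$.
\proofend

In higher dimensions the same limit can be applied to Proposition \ref{anyd}.

\begin{corollary}\label{alld}
Let $M$ be a $d$-manifold whose fundamental group is a residually finite
free product $G_1*G_2$ of non-trivial groups. Then
\[
\stv{M}\geq\sv{M}+\frac{1}{d+1}\left(1-\frac{1}{|G_1|}-\frac{1}{|G_2|}\right).
\]
In particular, $\stv{M}>\sv{M}$ unless both groups have order $2$.
\end{corollary}

\proofstart
Take $H$, $D$, and $D_i=[G_i:H\cap G_i]$ as in the proof of Theorem \ref{stable}.
By the Kurosh subgroup theorem, $H$ has a free factor $F_r$ with
\[
r=D-\frac{D}{D_1}-\frac{D}{D_2}+1.
\]
Apply Proposition \ref{anyd} to the corresponding cover
(the bound is trivial if $r=0$), divide by $D$, and let $j\to\infty$.
\proofend

\end{document}
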